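# Packing densities in pattern Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The permutation pattern Hopf algebra is spanned by the functions that count occurrences of a pattern, and its freeness accounts for all polynomial identities among them. In this paper we turn to inequalities, that is, to packing densities.

We exhibit permutations whose packing density is transcendental, and compute it exactly. We then show that every real number computable in subexponential time is the packing density of a rational element of the pattern algebra. Up to a rational affine map, it is also the packing density of a finite set of permutations. Finally, no algorithm decides whether a finite set of permutations has a given rational packing density.

## 1. Introduction

The packing problem goes back to an address of Wilf in 1992. It asks for the largest density that a pattern can have in a long permutation. Stromquist, and independently Galvin and Kleitman, found the value $2\sqrt3-3$ for $132$. Albert, Atkinson, Handley, Holton and Stromquist [AAHHS02] solved further cases and extended the problem to sets of patterns. See [SS18] and the survey [BFW26] for what is known. To our knowledge, every packing density of a permutation that has been determined so far is algebraic.

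The functions being maximized span a Hopf algebra. Vargas [Var14] introduced it and proved that it is free, and Penaguiao [Pen22] extended the construction to species with restrictions. Penaguiao and Vargas [PV22] gave a cancellation-free formula for its antipode. Garbe, Král', Malekshahian and Penaguiao [GKMP23] showed that its free generators give the dimension of the feasible region of pattern densities. So the identities between pattern counts are well understood. Packing densities are the support function of this region, and we show that they admit no comparable description.

Three earlier results are close to ours. Kenyon [Ken26] found transcendental maximal densities for binary words, such as $3/(4e^2)$ for $1010$. Hatami and Norine [HN11] proved that linear inequalities between graph densities are undecidable. Transcendence and undecidability were recently found for Turán densities of hypergraphs, see [LL26] and the references there.

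We borrow the variational approach from [Ken26]. From [HN11] we take two ideas: rigid roots, and a density that is forced close to the reciprocal of an integer at linear cost. Large blow-ups were used to obtain exact inducibility results in [HHN14].

In Section 2 we recall pattern algebras and densities. In Section 3 we solve a packing problem for one binary word. In Section 4 we give a general packing formula and deduce the transcendence theorem. In Sections 5 and 6 we encode computations in the pattern algebra and prove the other two theorems.

### 1.1. The permutation pattern Hopf algebra and the main results

Write $\mathbf{pat}_\pi(\sigma)$ for the number of occurrences of $\pi$ in $\sigma$, and $\mathcal A(\mathtt{Per})$ for the span of these functions over $\mathbb Q$.

**Definition 1.1 (Packing density).** An element $f=\sum_{\pi\in S_k}c_\pi\mathbf{pat}_\pi$ is called **homogeneous** of degree $k$. Its **packing density** is
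$$\operatorname{pd}(f)=\lim_{n\to\infty}\binom nk^{-1}\max_{\sigma\in S_n}f(\sigma).$$
The sequence is non-increasing by averaging, so the limit exists. For $\mathcal B\subseteq S_k$ we put $\operatorname{pd}(\mathcal B)=\operatorname{pd}(\sum_{\pi\in\mathcal B}\mathbf{pat}_\pi)$, and $\operatorname{pd}(\pi)=\operatorname{pd}(\{\pi\})$.

Let $n=7t+6$. Split $\{7,\dots,n\}$ into intervals $H_1>H_2>\dots>H_7$ of size $t$, each written in increasing order, and define
$$\pi_t=1\,2\,4\;H_1H_2\;3\,5\,6\;H_3H_4H_5H_6H_7 .$$

**Theorem 1.2 (A transcendental packing density).** For all sufficiently large $t$,
$$\operatorname{pd}(\pi_t)=\frac{243}{8}\cdot\frac{n!\;t^{7t}}{(t!)^7\,n^n}\cdot\exp\Bigl(-2\sqrt7\,\arctan\frac1{\sqrt7}\Bigr).$$
This number is transcendental.

A real number is **subexponentially computable** if some algorithm, given $j$, outputs a rational within $2^{-j}$ of it in time $2^{o(j)}$. Examples are the real algebraic numbers, $\pi$, $e$, $\zeta(3)$ and Euler's constant.

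**Theorem 1.3 (Universality).** Let $\xi$ be subexponentially computable.

1. There is a homogeneous $f\in\mathcal A(\mathtt{Per})$ with $\operatorname{pd}(f)=\xi$. The same holds in the pattern algebras of packed words, graphs and posets.
2. There is a finite set $\mathcal B$ of permutations of equal size with $\operatorname{pd}(\mathcal B)=a+b\xi$, where $a,b\in\mathbb Q$ and $b>0$.

Some bound on the running time is necessary. The $n$-th term in Definition 1.1 is within $O(1/n)$ of the limit, as one sees by blowing up a maximizer. So every packing density is computable in doubly exponential time.

**Theorem 1.4 (Undecidability).** Given a finite set $\mathcal B$ of permutations of equal size and a rational $a$, it is undecidable whether $\operatorname{pd}(\mathcal B)=a$. It is also undecidable whether $\operatorname{pd}(\mathcal B)\le a$.

In particular, no system of machine-checkable certificates, flag algebras included, proves all true rational upper bounds on packing densities. We do not know whether Theorems 1.3(2) and 1.4 hold with $|\mathcal B|=1$.

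## 2. Pattern algebras and densities

### 2.1. Permutons

A **permuton** is a Borel probability measure on the plane with atomless marginals. A monotone change of each coordinate makes the marginals uniform on $[0,1]$ without changing the patterns of samples.

For $\pi\in S_k$, let $d(\pi,\mu)$ be the probability that $k$ independent points of $\mu$ form $\pi$, and extend this linearly. We say that $\mu$ **avoids** $\pi$ if $d(\pi,\mu)=0$. Permutons are exactly the limits of sequences of permutations [HKMRS13], so
$$\operatorname{pd}(f)=\max_\mu d(f,\mu).$$

We write $\omega_{p,r}$ for the skew sum of $p$ increasing permutations of size $r$. For instance, $\omega_{3,2}=563412$.

### 2.2. Expressions

A **measured graph** is a probability space $(\Omega,\mu)$ with a symmetric measurable map $e:\Omega^2\to\{0,1\}$. A finite graph with the uniform measure is an example. So is a permuton, where two points are adjacent if they form an inversion.

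An **expression** is built from rational numbers and terms $e(x,y)$, with $x,y$ distinct variables, by sums, products and integration over a variable. It is **closed** if it has no free variable. This is the calculus of rooted densities of [Raz07].

Let $\mathtt R$ be a species with restrictions, with finitely many objects on each finite set. Its pattern algebra $\mathcal A(\mathtt R)$ is spanned by the functions $\mathbf{pat}_a$ that count restrictions isomorphic to $a$ [Pen22, PV22]. Definition 1.1 applies to it unchanged.

We call $\mathtt R$ **rich** if it has a morphism to the species of graphs whose image contains all inversion graphs of permutations. Permutations and packed words are rich, through their strict inversions. So are graphs, and posets through comparability.

**Lemma 2.1.** Let $F$ be a closed expression. Suppose that $F\le\xi$ on all measured graphs, with equality on some permuton. Then for every rich $\mathtt R$ there is a homogeneous $f\in\mathcal A(\mathtt R)$ with $\operatorname{pd}(f)=\xi$.

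*Proof.* Expand the products in $F$ using fresh variables. This is the top degree part of the quasi-shuffle product rule. It shows that, for every large $k$, the value of $F$ is the expectation of a rational function $c(H)$ of the graph $H$ induced on $k$ random points.

Let $f=\sum_a c(H_a)\mathbf{pat}_a$, where $a$ runs over the isomorphism classes of size $k$ and $H_a$ is the graph of $a$. For an object $x$ of size $n$ we have $f(x)/\binom nk=F(H_x)+O(1/n)$. This gives the upper bound. Large samples from the optimal permuton give the lower bound. $\square$

## 3. Computing a packing density for words

In this section $c$ and $C$ denote positive absolute constants, which may change from line to line.

### 3.1. The word $aababb$

Let $\alpha,\beta$ be atomless probability measures on the line. After a monotone change of coordinate, $\alpha+\beta$ is Lebesgue measure on $[0,2]$. Define the Lipschitz functions
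$$x(s)=\alpha[0,s],\qquad u(s)=\beta[s,2],\qquad F(s)=\int_0^s x^2\,d\beta,\qquad G(s)=\int_s^2u^2\,d\alpha ,$$
and let $J=\int x^2G\,d\beta=\int Fu^2\,d\alpha$.

Sample three letters $a$ from $\alpha$ and three letters $b$ from $\beta$. They spell $aababb$ with probability $9J$. By weak-$*$ compactness of the densities, $J$ attains a maximum $J^*>0$. Reversing the line and exchanging the letters is a symmetry of the problem.

The first variations of $J$ are
$$\Phi_a=Fu^2+2\int_s^2xG\,d\beta,\qquad \Phi_b=x^2G+2\int_0^sFu\,d\alpha .$$
They satisfy $\int\Phi_a\,d\alpha=\int\Phi_b\,d\beta=3J$ and
$$d\Phi_a=W\,d\beta,\qquad d\Phi_b=-W\,d\alpha,\qquad W=x^2u^2-2Fu-2xG. \tag{1}$$

Put $\varepsilon=\sqrt{J^*-J}$. Replacing $\alpha$ by $(1-\eta)\alpha+\eta\alpha'$ changes $J$ by $\eta(\int\Phi_a\,d\alpha'-3J)+O(\eta^2)$. This change is at most $\varepsilon^2$. Concentrate $\alpha'$ near a point and take $\eta=\varepsilon$, or $\eta\to0$ if $\varepsilon=0$. Doing the same for $\beta$, we get
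$$\Phi_a,\Phi_b\le3J+C\varepsilon\quad\text{everywhere.}\tag{2}$$
Comparing with the mean value $3J$, we conclude that
$$\text{every set of $\alpha$-measure $\nu>0$ has a point with }\Phi_a\ge3J-C\varepsilon/\nu.\tag{3}$$
The same holds for $\beta$ and $\Phi_b$.

**Lemma 3.1.** Let $s_1<s_2$, $\delta=\alpha[s_1,s_2]$ and $\nu=\beta[s_1,s_2]$. If $\Phi_b\ge3J-\gamma$ at $s_1$ and $s_2$, where $\gamma\ge 0$, then
$$\delta^4u(s_2)^2\le C(\nu+\varepsilon+\gamma).$$

*Proof.* Let $u_0=u(s_2)$ and $F_0=F(s_2)$. On $[s_1,s_2]$ we have $u=u_0+O(\nu)$, $F=F_0+O(\nu)$ and $G=G_0-u_0^2x+O(\nu)$ for a constant $G_0$. By (1), $\Phi_b=\phi(x^2)+O(\nu)$, where
$$\phi(z)=\mathrm{const}+G_0z-u_0^2z^{3/2}+2F_0u_0z^{1/2}.$$
We have $\phi''\le-\frac34u_0^2$ on $(0,1]$, and $z=x^2$ ranges over an interval of length at least $\delta^2$. So the value of $\phi$ at the midpoint exceeds the mean of its end values by at least $\frac3{32}u_0^2\delta^4$. Now apply (2) at the midpoint. $\square$

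**Proposition 3.2.** The maximal probability of the word $aababb$ is
$$9J^*=\lambda:=\tfrac32\exp\Bigl(-2\sqrt7\arctan\tfrac1{\sqrt7}\Bigr)\approx0.2216 .$$

*Proof.* Take a maximizer. By (2) and continuity, $\Phi_a=3J$ on the support of $\alpha$, and $\Phi_b=3J$ on the support of $\beta$. At the right end of a gap in the support of $\beta$ we would have $u>0$, so Lemma 3.1 excludes such gaps. By symmetry, both supports are intervals.

Let $s_0=\min\operatorname{supp}\beta$ and $s_1=\max\operatorname{supp}\alpha$. Since $J>0$, we have $s_0<s_1$. Since $\Phi_a(s_1)>0$, we have $u(s_1)>0$, and symmetrically $x(s_0)>0$. So both supports contain $[s_0,s_1]$, and $W=0$ there by (1).

On this interval put $f=F/(x^2u)$ and $g=G/(xu^2)$. Then $W=0$ reads $f+g=\frac12$, and
$$df=(1+f)\frac{d\beta}u-2f\frac{d\alpha}x,\qquad dg=2g\frac{d\beta}u-(1+g)\frac{d\alpha}x .$$
Adding these gives $(2-f)\,d\beta/u=(\frac32+f)\,d\alpha/x$. Substituting back,
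$$-d\log u=\frac{d\beta}u=\frac{\frac32+f}{3(f^2-\frac12f+\frac12)}\,df .$$
Now $u(s_0)=1$, $f(s_0)=0$ and $f(s_1)=\frac12$. With $z=f-\frac14$ we obtain
$$-\log u(s_1)=\frac7{12}\int_{-1/4}^{1/4}\frac{dz}{z^2+7/16}=\frac{2\sqrt7}3\arctan\frac1{\sqrt7}.$$
Finally $x(s_1)=1$, so $3J=\Phi_a(s_1)=F(s_1)u(s_1)^2=\frac12u(s_1)^3$. $\square$

### 3.2. The cost of inversions

**Proposition 3.3.** Let $\alpha,\beta$ be permutons, and let $\iota=\max(d(21,\alpha),d(21,\beta))$. Sample three points from each. The probability that both triples are increasing and that the heights spell $aababb$ is at most $\lambda-c\iota^{16}$.

*Proof.* We use the notation above for the vertical marginals. The probability equals $\lambda-9\varepsilon^2-\Lambda$, where $\Lambda$ is the probability of seeing the word together with an inversion inside a triple.

By symmetry we may assume that $\iota=d(21,\alpha)>0$. Choose small constants $c_1,c_2,c_3$, in this order. If $\varepsilon\ge c_3\iota^8$ we are done, so assume otherwise. In particular $J\ge J^*/2$.

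Put $\delta=c_1\iota$ and $\nu=c_2\delta^4$. Choose $s_1<s_2<s_3$ at which $x$ takes the values $1-3\delta$, $1-2\delta$, $1-\delta$.

The first $b$ precedes the last $a$, so $J\le\beta[0,s_1]+3\delta$. Hence $\beta[0,s_1]\ge J^*/4$. By (3), some $s\ge s_3$ has $\Phi_a(s)\ge J$. Since $\Phi_a\le3u^2$, we get $u(s_3)^2\ge J^*/6$.

We claim that $\beta[s_1,s_2]\ge\nu$. Suppose not. By (3), we can extend this interval by $\beta$-measure at most $\nu$ on each side, so that $\Phi_b\ge3J-C\varepsilon/\nu$ at the new ends. Lemma 3.1 then gives $\delta^4\le C(\nu+\varepsilon/\nu)$. This is false for our choice of $c_2$ and $c_3$.

The first two points of $\alpha$ form an inversion below $s_1$ with probability at least $\iota-6\delta\ge\iota/2$. Place the first point of $\beta$ in $[s_1,s_2]$, the third point of $\alpha$ in $[s_2,s_3]$, and the other two points of $\beta$ above $s_3$. This shows that
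$$\Lambda\ge\tfrac{\iota}{2}\,\nu\,\delta\,u(s_3)^2\ge c\iota^6.\qquad\square$$

This estimate is the reason for our choice of word. The optimizer for $abab$ begins with a run of one letter [Ken26], and inversions inside this run cost nothing. A permuton could fill the run with a copy of itself, as in [PS10], and this would change the packing density.

## 4. The packing formula for framed permutations

Fix $k$ and a **weight** $q:S_{2k}\to\mathbb Z_{\ge0}$. Given permutons $\alpha,\beta$, sample $k$ points from each, and translate the points of $\beta$ horizontally to the right of those of $\alpha$. Let $q(\alpha,\beta)$ be the expected weight of the resulting permutation, and let $q^*=\sup q(\alpha,\beta)$.

**Definition 4.1 (Stable weights).** Let $\omega=\omega_{p,r}$ with $p\ge2$. The weight $q$ is **$\omega$-stable** with constant $c>0$ if, for all $\alpha,\beta$,
$$q(\alpha,\beta)\le q^*-c\,\bigl(d(\omega,\alpha)+d(\omega,\beta)\bigr).$$

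Fix an integer $s\ge2p+3$ with $s>\max q$. For $\sigma\in S_{2k}$ and $\mathbf t=(t_1,\dots,t_s)$, define the **framed permutation**
$$\sigma\langle\mathbf t\rangle=\sigma_1\cdots\sigma_k\;H_1H_2\;\sigma_{k+1}\cdots\sigma_{2k}\;H_3\cdots H_s .$$
Here $H_1>\dots>H_s$ are increasing runs of consecutive values above $2k$, with $|H_i|=t_i$. The **role** of an entry is $i$ if it lies in $H_i$. It is $a$ or $b$ if the entry lies in the first or second half of $\sigma$.

**Theorem 4.2 (Packing formula).** Let $t\ge3$, $n=st+2k$, $\mathbf t=(t,\dots,t)$ and
$$\kappa_0=\frac{n!}{(t!)^s(k!)^2}\cdot\frac{t^{st}k^{2k}}{n^n}.$$
Consider either of the following cases.

1. The weight $q$ is the indicator of $\sigma$. We put $\mathcal B=\{\sigma\langle\mathbf t\rangle\}$ and $\kappa=\kappa_0$.
2. The weight $q$ is arbitrary. We put $\kappa=\frac{st}{t+1}\kappa_0$ and, writing $\mathbf e_i$ for the unit vectors,
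$$\mathcal B=\{\sigma\langle\mathbf t+\mathbf e_i-\mathbf e_{i+j}\rangle:\ \sigma\in S_{2k},\ i\in\mathbb Z/s,\ 1\le j\le q(\sigma)\}.$$

Then $\operatorname{pd}(\mathcal B)\ge\kappa q^*$. If $q$ is $\omega$-stable and $q^*>0$, equality holds for all $t\ge t_0$. The threshold $t_0$ can be computed from $k,p,r,s$ and positive rational lower bounds for $c$ and $q^*$.

*Proof.* For the lower bound, arrange $s$ increasing segments of mass $t/n$ as the runs $H_i$ are arranged. Below them, in a common horizontal strip, put copies of $\alpha$ and $\beta$ of mass $k/n$ in the two appropriate columns. This permuton gives $\mathcal B$ density at least $\kappa q(\alpha,\beta)$.

The number $\kappa_0$ is the largest probability in a multinomial distribution with $s+2$ classes. Hence $\kappa\ge(n+1)^{-s-2}$.

For the upper bound, let $\mu$ be a maximizer with uniform marginals. A **copy** is a sample of $n$ points that forms a member of $\mathcal B$.

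**The support of $\mu$.** Let $L_i$ be the segment from $(\frac{i-1}s,1-\frac is)$ to $(\frac is,1-\frac{i-1}s)$. Let $L_a=\{(0,0)\}$ and $L_b=\{(\frac2s,0)\}$. Put $\varepsilon=\frac1{10s}$, and let $V_j$ be the $\varepsilon$-neighbourhood of $L_j$ in the sup norm. These $s+2$ sets are disjoint. A copy is **faithful** if each point of role $j$ lies in $V_j$.

A sample is **regular** if each coordinate of each point is within $\varepsilon/2$ of its rank divided by $n$. For large $t$, every regular copy is faithful. By the Dvoretzky–Kiefer–Wolfowitz inequality, a sample is irregular with probability at most
$$\eta=4\exp\bigl(-(n-pr)\varepsilon^2/8\bigr),$$
even after conditioning on the positions of up to $pr$ of its points.

For bounded $\phi$ of mean zero, $(1+z\phi)\mu$ is a permuton when $|z|$ is small. Differentiating at $z=0$ shows that the probability of a copy, given the first point, is almost surely $\operatorname{pd}(\mathcal B)$. For large $t$ this exceeds $\eta$. So almost every point belongs to a regular copy. It follows that $\mu$ is carried by the sets $V_j$, and that each has positive mass $m_j$.

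**Unfaithful copies.** Consider a copy with no inversion inside any of $V_1,\dots,V_s$, and no occurrence of $\omega$ inside $V_a$ or $V_b$. We claim that it is faithful.

For each $i$, choose one of the $s+2$ sets that contains at least $r$ points of role $i$, and let $z_i$ be one of these points. Each of $V_1,\dots,V_s$ is chosen at most once, and each of $V_a,V_b$ at most $p-1$ times. The sequence $z_1,\dots,z_s$ is decreasing.

Suppose that some $z_i$ lies in $V_a\cup V_b$. Earlier points have abscissa at most $\frac2s+\varepsilon$, and later points have height at most $\varepsilon$. So only $V_1,V_2,V_3,V_s,V_a,V_b$ are chosen. This gives $s\le2p+2$, a contradiction.

Thus each of $V_1,\dots,V_s$ is chosen once. The function $x-y$ increases along the sequence, and on $V_i$ it is within $2\varepsilon$ of $\frac{2i-1}s-1$. Therefore $z_i\in V_i$.

Consider any point of role $i$. It is not in $V_j$ for another $j\le s$, as it would form an inversion with $z_j$. If $i\le s-2$ it lies above $z_{s-1}$, and if $i\ge5$ it lies to the right of $z_4$. In both cases it is outside $V_a\cup V_b$. Since $s\ge7$, it lies in $V_i$.

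A point of role $a$ or $b$ lies below $z_s$ and to the left of $z_3$, so it is in $V_a\cup V_b$. Points of role $a$ lie to the left of $z_1$, hence in $V_a$. Points of role $b$ lie to the right of $z_2$, hence in $V_b$. This proves the claim.

Let $\alpha,\beta$ be the normalized restrictions of $\mu$ to $V_a,V_b$, and let $\vartheta=d(\omega,\alpha)+d(\omega,\beta)$. Let $\iota$ be the largest inversion density among the normalized restrictions to $V_1,\dots,V_s$. An unfaithful copy is irregular, and it contains one of the configurations excluded in the claim. Conditioning on that configuration gives
$$\Pr(\text{unfaithful copy})\le n^{pr}\eta\,(\iota+\vartheta).\tag{4}$$

**Faithful copies.** In case 1, the sample has the required number of points in each set with probability at most $\kappa$.

In case 2, fix $j$. We show that the $s$ count vectors $\mathbf t+\mathbf e_i-\mathbf e_{i+j}$, with $k$ points in each of $V_a,V_b$, have total probability at most $\kappa$. Write $m_i=\bar m y_i$ with $\sum_{i\le s}y_i=s$, and let $\Pi=\prod y_i$. The total probability is
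$$\frac t{t+1}\cdot\frac{n!}{(t!)^s(k!)^2}\,(m_am_b)^k\,\bar m^{st}\;\Pi^{t-1}g(y),\qquad g(y)=\Pi\sum_i\frac{y_i}{y_{i+j}} .$$
The polynomial $g$ is invariant under cyclic shifts, so the centre $\mathbf 1$ of the simplex is a critical point. Hence $g\le s(1+C_s|y-\mathbf 1|^2)$, while $\Pi\le\exp(-c_s|y-\mathbf 1|^2)$. So $\Pi^{t-1}g\le s$ for large $t$. The remaining factor is largest at $m_a=m_b=k/n$ and $\bar m=t/n$, which gives the bound $\kappa$.

Given the counts, the samples in different sets are independent. In both cases we obtain
$$\Pr(\text{faithful copy})\le\kappa(1-\iota)\,q(\alpha,\beta)\le\kappa q^*-\tfrac\kappa2(q^*\iota+c\vartheta).\tag{5}$$
Since $\eta$ decays exponentially and $\kappa\ge(n+1)^{-s-2}$, the sum of (4) and (5) is at most $\kappa q^*$ for large $t$. All conditions imposed on $t$ are effective. $\square$

*Proof of Theorem 1.2.* Let $k=3$, and let $q$ be the indicator of $124356$. Measures on the line can be placed on the increasing diagonal, so $q^*=\lambda$ by Proposition 3.2.

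An occurrence of $\omega_{2,16}$ splits into $16$ disjoint inversions, so $d(\omega_{2,16},\alpha)\le32!\,d(21,\alpha)^{16}$. By Proposition 3.3, $q$ is $\omega_{2,16}$-stable. Case 1 of Theorem 4.2, with $s=7$, gives the formula.

We have $\exp(2i\arctan\frac1{\sqrt7})=\frac{3+i\sqrt7}4$. So the exponential in the formula is a value of $\bigl(\frac{3+i\sqrt7}4\bigr)^{i\sqrt7}$. The Gelfond–Schneider theorem states that every value of $a^b$ is transcendental when $a,b$ are algebraic, $a\neq0,1$ and $b\notin\mathbb Q$. This concludes the proof. $\square$

## 5. Computations in the pattern algebra

Our goal is an expression whose distance to a prescribed set of numbers is bounded *linearly* by a second expression. A linear bound is what allows us to prescribe a maximum exactly.

### 5.1. Tilings

Fix a finite set of colours $\Gamma\subseteq\{3,4,\dots\}$, subsets $\Gamma_0,\Gamma_1,\Gamma_2\subseteq\Gamma$, and relations $\mathcal R_1,\mathcal R_2\subseteq\Gamma^2$.

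**Definition 5.1 (Tilings).** For $b,w\ge1$ and $n=w^4$, a **$(b,w)$-tiling** is a colouring $(c_i)_{i\in\mathbb Z/n}$ such that:

- $(c_i,c_{i+1})\in\mathcal R_1$ and $(c_i,c_{i+w})\in\mathcal R_2$ for all $i$;
- the numbers of positions with colours in $\Gamma_0,\Gamma_1,\Gamma_2$ are $1,b,w$, respectively.

Let $\mathcal S_b$ be the set of all $w$ for which such a tiling exists.

The next lemma is the classical encoding of computations by tilings.

**Lemma 5.2.** These data can be fixed so that $1\notin\mathcal S_b$ for all $b$, and so that the following holds. Suppose that a program decides membership of $w$, given in binary, in a set $\mathcal S$ in time $O(\sqrt w)$. From the program one can compute $b$ such that $\mathcal S_b\subseteq\mathcal S$ and $\mathcal S\setminus\mathcal S_b$ is finite.

*Proof.* Fix a one-tape machine that works on $w$ cells, of which the first $b$ are marked and the two distinct end cells carry end markers. It converts $b$ and $w$ to binary, and simulates program number $b$ on $w$. It rejects if it runs out of space. For a program as in the statement and large $w$, it has enough space and halts in fewer than $w^3$ steps.

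Write the first $w^3$ configurations one after another in a cyclic word, repeating the halting configuration. Add three flags: for the first cell, for the marked cells of the first row, and for the first row. These flags define $\Gamma_0,\Gamma_1,\Gamma_2$. Impose the following local rules.

- A cell with the second or third flag is the first cell, or follows a cell with the same flag. The second flag implies the third.
- The first row holds the initial configuration.
- Every other cell is obtained by the transition rule from the cells $w-1$, $w$ and $w+1$ steps before it, ignoring neighbours across end markers.
- A cell $w$ steps before a cell of the first row holds no head in a non-accepting state.

By the first rule and the three counts, the flags occupy initial intervals of lengths $1,b,w$. So a valid word exists exactly when the machine accepts within these bounds. Taking triples of consecutive cells as colours turns the rules into relations $\mathcal R_1,\mathcal R_2$. $\square$

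From now on these data are fixed. Constants may depend on them, but not on $b$.

### 5.2. Reading a tiling

A **marked graph** is a measured graph with four measurable subsets $X,X',Z,U$. Assume for now that $m=\mu(X)>0$. Here and in Section 5.3, integrals are taken with respect to $\mu/m$. Let $\theta=\int_X\int_Xe$, and assume that $\theta>0$.

For $x\in X$ and $z\in Z$, define
$$A(x,z)=4\theta^{-2}\int_X\int_Xe(x,a)\,e(x,a')\,e(z,a)\,(1-e(z,a'))\,da\,da' .$$
For $x'\in X'$, define $A'(x',z)$ by the same formula, integrating over $X'$.

Let $\chi_c$ be the Lagrange polynomials for the set $\{0,1,2\}\cup\Gamma$, and let $\chi=\sum_{c\in\Gamma}\chi_c$. For $x,y\in X$, $c\in\Gamma$ and $j=1,2$, put
$$M(x,x')=\theta^{-1}\int_ZA(x,z)A'(x',z)\,dz,\qquad \psi(x)=\int_Ue(x,u)\,du,$$
$$\ell_c(x)=\theta^{-1}\int_{X'}\chi_c(M(x,x'))\,dx',\qquad R_j(x,y)=\theta^{-1}\int_{X'}\chi_j(M(x,x'))\,\chi(M(y,x'))\,dx' .$$

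Also let $R_0=e$, let $\mathcal R_0$ be equality on $\Gamma$, and let $\gamma_j=\int_X\sum_{c\in\Gamma_j}\ell_c$. Put $(\delta_0,\delta_1,\delta_2)=(0,\theta,\gamma_2)$ and $\Delta_j=\psi(y)-\psi(x)-\delta_j$. The **tests** are the following functions of at most three points of $X$, for $j=0,1,2$:

- (T1) $\ \ell_c^2-\ell_c$, $\ R_j^2-R_j$, $\ \sum_c\ell_c-1$, and $e(x,y)e(y,z)(1-e(x,z))$;
- (T2) $\ \int_XR_j(x,y)\,dy-\theta$;
- (T3) $\ R_j(x,y)\,\Delta_j(\Delta_j+1)$;
- (T4) $\ R_j(x,y)\,\ell_c(x)\,\ell_{c'}(y)$, for $(c,c')\notin\mathcal R_j$;
- (T5) the constants $\gamma_0-\theta$, $\ \gamma_1-b\theta$ and $\gamma_2^4-\theta^3$.

Let $Q$ be the sum of their squared $L^2$ norms.

**Example 5.3 (The model of a tiling).** Given a $(b,w)$-tiling, define a matrix indexed by $\mathbb Z/n$ by
$$M_{ii}=c_i,\qquad M_{i,i+1}=1,\qquad M_{i,i+w}=2,$$
with zeros elsewhere. Let $I_i=(\frac{i-1}n,\frac in)$ for $1\le i\le n$, and let $o_i$ be its midpoint. Place the following masses in $[0,2]^2$.

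- The set $X$ consists of the decreasing diagonals of the squares $I_i\times I_i$, each with uniform mass $m/n$.
- The set $X'$ is the translate of $X$ by $(1,1)$.
- The set $Z$ has mass $mM_{ij}/n$ at $(o_i,1+o_j)$.
- The set $U$ has mass $m/n$ at $(1+o_i,\frac{i-1}n)$.

A point mass stands for an infinitesimal increasing segment. Formally, each sampled point receives an independent uniform number that breaks ties in both coordinates.

Here $\theta=1/n$. The function $A(x,z)$ indicates that $z$ is in the column of $x$, and $A'(x',z)$ that $z$ is in the row of $x'$. So $M(x,x')=M_{ij}$ when $x$ and $x'$ lie on the $i$-th and $j$-th diagonals. It follows that $\ell_c$ indicates the colour, that $R_1$ and $R_2$ indicate the shifts by $1$ and $w$, and that $\psi(x)=i/n$. All tests vanish, so $Q=0$. The total mass is $O(m)$.

**Lemma 5.4.** There is a constant $c_0>0$ with the following property. If $Q<c_0\theta^{55}$, then the integer nearest to $1/\theta$ is $w^4$ for some $w\in\mathcal S_b$.

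*Proof.* For a real number $\phi$, let $\bar\phi$ be $1$ if $\phi\ge\frac12$ and $0$ otherwise. Then $\bar\phi\le2|\phi|$ and $|\phi-\bar\phi|\le2|\phi^2-\phi|$. Round all $\ell_c$ and $R_j$ in this way, keeping $\psi$ and the numbers $\gamma_j$. The tests still have squared norm $O(Q)$, and $\int_X\sum_{c\in\Gamma_j}\ell_c=\gamma_j+O(\sqrt Q)$.

Let $\eta=c_1\theta^5$ with $c_1$ small, and sample $N=\lceil\eta^{-3}\rceil$ points of $X$. We regard points with different indices as distinct. By Markov's inequality, some test exceeds $\eta$ in absolute value on distinct sample points with probability $O(N^3Q/\eta^2)=O(c_0/c_1^{11})$.

By Hoeffding's inequality, the frequency of each colour, and the frequency of $R_j$-neighbours of each sample point, are within $\eta$ of their expectations, except with probability $O(Ne^{-1/\eta})$. Choosing $c_1$ and then $c_0$ small, we find a sample with both properties. The tests with integer values vanish on it.

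By (T1), each sample point has one colour, and being equal or adjacent is an equivalence relation. By (T2), each class has relative size $\theta+O(\eta)$. So the number $n$ of classes satisfies $n\le2/\theta$ and $\theta=1/n+O(\eta)$. In particular, $n$ is the integer nearest to $1/\theta$.

By (T4), the colour is constant on each class. By (T3), $R_j(x,y)=1$ implies that $\Delta_j$ is within $2\eta$ of an integer. In particular, $\psi$ is constant modulo $1$ on each class, up to $2\eta$.

Every sample point has an $R_1$-neighbour and an $R_2$-neighbour. Following $R_1$, we find points $x_0,\dots,x_{n-1}$ with
$$\psi(x_i)\equiv\psi(x_0)+i/n+O(n\eta)\pmod 1 .$$
They lie in different classes, so they number the classes by $\mathbb Z/n$.

If $n_j$ classes have a colour in $\Gamma_j$, then $\gamma_j=n_j/n+O(n\eta)$. By (T5), we get $n_0=1$, $n_1=b$ and $|n_2^4-n|=O(n^5\eta)<1$. Put $w=n_2$, so that $n=w^4$. The $R_1$-neighbours of $x_i$ lie in class $i+1$, and its $R_2$-neighbours lie in class $i+w$. By (T4), the colours of the classes form a $(b,w)$-tiling. $\square$

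### 5.3. The linear bound

Let $t_2,t_3,t_4$ be the homomorphism densities in $X$ of the path with two edges, the triangle and the $4$-cycle. Define
$$Q_0=(\theta^3-2\theta t_3+t_4)+(t_2-t_3)+(t_2-\theta^2).$$
This vanishes in Example 5.3.

**Lemma 5.5.** We have $Q_0\ge0$ and $\operatorname{dist}(1/\theta,\mathbb Z)\le8\theta^{-4}Q_0$.

*Proof.* Let $\lambda_i$ be the eigenvalues of the kernel $e/\theta$ on $X$. Since $e^2=e$ pointwise, $\sum\lambda_i^2=1/\theta$. So the first bracket of $Q_0$ equals $\theta^4\sum\lambda_i^2(1-\lambda_i)^2$. The other two are nonnegative, and their sum is at least $|\theta^2-t_3|$.

For every real $z$, the number $3z^2-2z^3$ is within $8z^2(1-z)^2$ of $0$ if $z\le\frac12$, and of $1$ otherwise. Sum this over the eigenvalues, and note that
$$\sum(3\lambda_i^2-2\lambda_i^3)=\frac1\theta+\frac{2(\theta^2-t_3)}{\theta^3}.\qquad\square$$

**Proposition 5.6.** There are an integer $L\geq 1$ and arbitrarily large integers $K$ with the following property. Let $Y_b=\{0\}\cup\{w^{-K}:w\in\mathcal S_b\}$. From $b$ one can compute closed expressions $y$ and $P$, in $e$ and the indicators of $X,X',Z,U$, such that:

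1. on every marked graph, $|y|\le2K$ and $\operatorname{dist}(y,Y_b)\le P$;
2. on the model of a $(b,w)$-tiling with $m=w^{-4L}$, we have $P=0$ and $y=w^{-K}$.

*Proof.* Choose $a$ so that multiplication by $\theta^a$ clears $\theta$ from the denominators of all tests. Put
$$L=2a+55,\qquad v=\theta^L,\qquad P_1=\theta^{2a}Q+Q_0 .$$
These are also defined for $\theta=0$, and $P_1\ge0$. Let $V=\{0\}\cup\{w^{-4L}:w\in\mathcal S_b\}$. We claim that
$$\operatorname{dist}(v,V)=O(P_1).\tag{6}$$
This is clear if $\theta=0$. If $Q\ge c_0\theta^{55}$, then $v\le P_1/c_0$. Otherwise, let $n=w^4$ be given by Lemma 5.4. By Lemma 5.5,
$$|v-n^{-L}|\le L(2\theta)^{L+1}\,|1/\theta-n|=O(Q_0).$$

Choose any $D\ge2$ so that multiplication by $m^{D-2}$ clears $m$ from the denominators of $v$, $v^2$ and $P_1$. Neither $a$ nor $D$ depends on $b$, which occurs only as a coefficient. Let $\Psi(m,v)=m^D((D+1)v-Dm)$, and put
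$$K=4L(D+1),\qquad y=\Psi(m,v),\qquad P=C\,m^{D-1}\bigl((m-v)^2+P_1\bigr),$$
where $C$ is a large integer. Then $y$ and $P$ are expressions that vanish when $m=0$. The second property and the bound on $|y|$ are immediate.

For all $m,v\ge0$ we have
$$\operatorname{dist}\bigl(\Psi(m,v),\{0,v^{D+1}\}\bigr)=O\bigl(m^{D-1}(m-v)^2\bigr).\tag{7}$$
Indeed, by homogeneity we may take $v=1$. Then $\Psi=O(m^D)$ near $0$, the polynomial $\Psi-1$ has a double zero at $1$, and both sides have degree $D+1$ at infinity.

Apply (7) to a point $v'\in V$ nearest to $v$. Since $m,v,v'\in[0,1]$, passing from $v'$ to $v$ changes both $\Psi$ and the right side of (7) by $O(m^{D-1}|v-v'|)$. Together with (6), this gives the first property. $\square$

## 6. Prescribing the packing density

### 6.1. Roots

A permutation is **layered** if it is a direct sum of decreasing permutations. Equivalently, its inversion graph is a disjoint union of cliques.

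A **module** of a graph is a set of vertices that no outside vertex distinguishes. A graph is **prime** if its only modules are the whole vertex set and the sets of size at most one. We use two standard facts. The inversion graph of a simple permutation is prime [Gal67], and there are $(e^{-2}+o(1))h!$ simple permutations of size $h$ [AAK03].

At most $14^{2h}2^h$ permutations of size $h$ can be partitioned into $14$ layered patterns. At most $(h-1)!$ have a given number of inversions. So for some $h$ we can fix five simple permutations of size $h$ that have no such partition, and whose inversion graphs $J_1,\dots,J_5$ are pairwise non-isomorphic. We fix $K\ge10h$ in Proposition 5.6, and put $\omega=\omega_{p,p}$ with $p=5h+10$.

Let $H$ be the disjoint union of $J_1,\dots,J_5$, with all edges added between $J_1$ and the other four graphs. A **root** of a measured graph is a tuple $\rho\in\Omega^{V(H)}$ that induces $H$. Let $\rho_i$ be its coordinate at a fixed vertex of $J_i$.

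A root marks the graph, as follows. Consider the points adjacent to all of its copy of $J_2$ and to none of its copy of $J_5$. Such a point $z$ belongs to $X$, $X'$, $Z$ or $U$ when $(e(z,\rho_3),e(z,\rho_4))$ equals $(1,0)$, $(0,1)$, $(0,0)$ or $(1,1)$, respectively. Proposition 5.6 now gives expressions $y(\rho)$ and $P(\rho)$.

Integrals over $\rho$ are taken over the set of roots, with the product measure. Define the expressions
$$\tau(\rho,\rho')=\tfrac12\bigl(1+e(\rho_2,\rho'_5)-e(\rho_5,\rho'_2)\bigr),\qquad t(\rho)=\int\tau(\rho,\rho')\,d\rho',\qquad T=\int d\rho .$$
Note that $\tau\ge0$ and $\tau(\rho,\rho')+\tau(\rho',\rho)=1$.

**Lemma 6.1.** There is a constant $c_2>0$ with the following property. Let $\mathcal S\subseteq\mathcal S_b$, and let numbers $l_w>0$ satisfy $\sum_{w\in\mathcal S}(w^{-4L}+l_w^{1/(5h)})\le c_2$. Then there is a permuton avoiding $\omega$ whose roots split, up to a null set, into classes indexed by $\mathcal S$, such that:

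1. the class $w$ has measure $l_w$, and on it $P=0$ and $y=w^{-K}$;
2. for $\rho,\rho'$ in the classes $w,w'$, the value $\tau(\rho,\rho')$ is $1$, $\frac12$ or $0$ when $w'>w$, $w'=w$ or $w'<w$, respectively.

*Proof.* A **marker** of type $i$ is the $i$-th simple permutation with its points replaced by segments of equal mass. The segments are increasing for $i\le4$ and decreasing for $i=5$. A marker occupies an infinitesimal square whose row and column carry no other mass, so it is a module.

For each $w\in\mathcal S$, take the model of a $(b,w)$-tiling with $m=w^{-4L}$. Add markers $B^w_1,\dots,B^w_4$ of types $1,\dots,4$ at
$$(-4,5),\qquad(-1,3),\qquad(-2,1),\qquad(1,4).$$
Arrange these blocks as a direct sum, in increasing order of $w$. At abscissa $-3$ of each block add a marker $B_5^w$ of type $5$, below all the blocks, with heights decreasing in $w$. Give mass $\beta_w$ to each of the five markers of $w$. Put the remaining mass on an increasing segment at the top right.

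Outside the markers, the permuton is a union of nine layered sets. These are the sets $X$, the sets $X'$, the sets $U$, five increasing chains that cover the sets $Z$, and the last segment. So a sample with at most one point in each marker is a union of $14$ layered patterns, and cannot induce $J_i$.

Since $J_i$ is prime, each copy of it therefore lies inside one marker. For the same reason it has one point on each segment, so this marker has type $i$.

Suppose that a root has its copy of $J_1$ in $B_1^w$. By adjacency, its copies of $J_2,J_3,J_4$ lie in $B_2^w,B_3^w,B_4^w$. The marker $B_5^{w'}$ is adjacent to $B_1^w$ exactly when $w'\ge w$, and to $B_2^w$ exactly when $w'>w$. So the copy of $J_5$ lies in $B_5^w$. This defines the classes and proves the second property.

The class $w$ has measure $\beta_w^{5h}$ times a positive constant. Choose $\beta_w$ so that this equals $l_w$. The total mass used is at most $1$ if $c_2$ is small.

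The points adjacent to all of the copy of $J_2$ are those of the model of $w$, of $B_1^w$, and of $B_5^{w'}$ for $w'>w$. No point of $B_2^w$ qualifies, as its segments are increasing. Among these points, only those of the model are non-adjacent to $B_5^w$. The markers $B_3^w$ and $B_4^w$ cut the model into its four sets, so the first property follows from Proposition 5.6.

Finally, the whole permuton is a union of $5h+9$ layered sets. A layered pattern of $\omega_{p,p}$ has at most $p$ points. Since $p>5h+9$, the permuton avoids $\omega$. $\square$

### 6.2. The exact maximum

**Proposition 6.2.** Suppose that $\mathcal S_b$ is infinite. Let $w_0\in\mathcal S_b$ be sufficiently large, and let $T_0=w_0^{-K}$. Define
$$F=\int\bigl(2ty-y^2-(4K+2)P\bigr)\,d\rho-\frac{T^3}3-(T-T_0)^2 .$$
The maximum of $F$ over all measured graphs is $-\int_0^{T_0}\operatorname{dist}(z,Y_b)^2\,dz$. It is attained by a permuton that avoids $\omega$.

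*Proof.* Let $y^*(\rho)$ be the smallest point of $Y_b$ nearest to $y(\rho)$. Since $|y-y^*|\le P$, $|y|\le2K$ and $t\le1$, the integrand is at most $2ty^*-(y^*)^2$.

Let $\bar y:[0,T]\to Y_b$ be the increasing rearrangement of $y^*$. As in Landau's inequality for tournament scores,
$$\int2ty^*=\iint\bigl(\tau(\rho,\rho')y^*(\rho)+\tau(\rho',\rho)y^*(\rho')\bigr)\le\iint\max\bigl(y^*(\rho),y^*(\rho')\bigr)=\int_0^T2z\,\bar y(z)\,dz .$$
Therefore
$$F\le-\int_0^T(z-\bar y(z))^2\,dz-(T-T_0)^2\le-\int_0^{T_0}\operatorname{dist}(z,Y_b)^2\,dz .$$
For $T<T_0$, the last step uses that $\operatorname{dist}(z,Y_b)\le T_0-T$ on $[T,T_0]$.

For $w\in\mathcal S_b$ with $w\ge w_0$, let $E_w$ be the interval of points in $[0,T_0]$ whose nearest point of $Y_b$ is $w^{-K}$. Let $l_w$ be its length. Then $l_{w_0}\le w_0^{-K}$, and otherwise $l_w\le(w^-)^{-K}$, where $w^-$ precedes $w$ in $\mathcal S_b$. Since $K\ge10h$, Lemma 6.1 applies when $w_0$ is large.

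In the resulting permuton $T=T_0$, and on the class $w$ the value of $t$ is the midpoint of $E_w$. So this class contributes $\int_{E_w}(2zw^{-K}-w^{-2K})\,dz$. Summing over $w$ gives equality. $\square$

We now pass from expressions to sets of permutations.

**Observation 6.3.** Let $F$ be a closed expression. By the proof of Lemma 2.1, one can compute $k$, positive integers $A,B$ and a weight $q:S_{2k}\to\mathbb Z_{>0}$ with
$$q(\alpha,\beta)=A\bigl(B+F(\alpha)-d(\omega,\alpha)-d(\omega,\beta)\bigr).$$
Suppose that the maximum $\xi$ of $F$ over permutons is attained by one that avoids $\omega$. Then $q^*=A(B+\xi)\ge1$, and $q$ is $\omega$-stable with constant $A$.

### 6.3. Universality

*Proof of Theorem 1.3.* Put $\epsilon=2^{-3K}$ and
$$g(r)=(1-r^{-K})^3+(r^{-K}-2^{-K})^3,\qquad 1\le r\le2 .$$
This function is continuous and not constant. Choose rationals $g_0$ and $\eta>0$ so that its image contains $[g_0-\eta,g_0+\eta]$. Choose $j_0$ so that every point of this interval is within $\epsilon\eta/4$ of a value $g(r)$ with $r\in[1,2]\cap2^{-j_0}\mathbb Z$. Choose a rational $\xi_0$ with $|\xi_0-\xi|\le\eta$.

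Start with $z_{j_0}=\xi_0-\xi$. Given $z_j\in[-\eta,\eta]$, compute it to within $\epsilon\eta/4$. Use this to pick $r_j\in[1,2]\cap2^{-j_0}\mathbb Z$ with $|z_j+g_0-g(r_j)|\le\epsilon\eta$, and set
$$z_{j+1}=\bigl(z_j+g_0-g(r_j)\bigr)/\epsilon .$$
The sequence $z_j$ stays in $[-\eta,\eta]$, so
$$\sum_{j\ge j_0}\epsilon^{j-j_0}\bigl(g(r_j)-g_0\bigr)=\xi_0-\xi.\tag{8}$$

Computing $r_j$ requires $O(j)$ bits of $\xi$ and polynomially many further steps. So membership of $w$ in the set of integers $\mathcal S=\{2^j,\,2^jr_j:j\ge j_0\}$ is decidable in time $w^{o(1)}$. By Lemma 5.2, there is $b$ such that $\mathcal S_b$ agrees with $\mathcal S$ from some point on. The argument is not circular, because $K$ does not depend on $b$.

Apply Proposition 6.2 with $w_0=2^{j_1}$ and $j_1$ large. A gap of $Y_b$ of length $l$ contributes $l^3/12$ to the integral. By (8), the maximum is
$$-\frac1{12}\sum_{j\ge j_1}\epsilon^jg(r_j)\ \in\ \frac{\epsilon^{j_0}}{12}\,\xi+\mathbb Q .$$
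After a positive rational scaling and a rational shift, we have a closed expression with maximum $\xi$, attained by a permuton that avoids $\omega$.

Lemma 2.1 gives the first part, for every rich species. Observation 6.3 and case 2 of Theorem 4.2 give a finite set with packing density $\kappa A(B+\xi)$. This is the second part. $\square$

### 6.4. Undecidability

*Proof of Theorem 1.4.* Given a Turing machine, consider the program that accepts $w$ if the machine halts on empty input within $\log_2w$ steps. By Lemma 5.2, we can compute $b$ such that $\mathcal S_b$ is infinite if the machine halts, and empty otherwise.

Let $F=\int(y-P)\,d\rho$, and compute $q,A,B$ as in Observation 6.3. Compute $\mathcal B$ and $\kappa$ from case 2 of Theorem 4.2, using the threshold $t_0$ for the lower bounds $c\ge1$ and $q^*\ge1$.

Suppose that the machine does not halt. Then $Y_b=\{0\}$, so $y\le P$ and $F\le0$. Equality holds for the increasing permuton, which has no roots and avoids $\omega$. So $q$ is stable, and $\operatorname{pd}(\mathcal B)=\kappa AB$.

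Suppose that the machine halts. Lemma 6.1, applied to one large $w$ and a small $l_w$, gives a permuton that avoids $\omega$ and has $F>0$. So $q^*>AB$. The lower bound in Theorem 4.2 does not require stability, and gives $\operatorname{pd}(\mathcal B)>\kappa AB$.

Thus an algorithm for either question would solve the halting problem. $\square$
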